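\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Aone}{\mathbb A^1_{\mathtt F_1}}
\newcommand{\Pone}{\mathbb P^1_{\mathtt F_1}}
\newcommand{\Gc}{\mathcal G}
\newcommand{\GG}{\mathbf G}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\vv}{\mathbf v}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\Lotimes}{\overset{\mathbb L}\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\ver}{vert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
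\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{thm}

\begin{document}

\title{Compactifications and the functor $f^!$ on finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which maps between locally dualizable finite posets admit a Nagata compactification, and we obtain a theory of $f_!$ and $f^!$. The obstruction to compactifying is a single homotopy class, which can be non-zero even when canonical complexes exist.
\end{abstract}

\maketitle

\section*{Introduction}

Sancho de Salas and Torres Sancho \cite{ST} studied canonical complexes on finite posets, regarded as finite topological spaces, and Sancho de Salas \cite{S} went on to define proper maps between them. His paper is presented as a first step towards a question of the referee of \cite{ST}: does a continuous map $f$ of finite spaces have a functor $f^!$ like the one for schemes or locally compact spaces?

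In those settings properness is one of two ingredients. The other is a compactification theorem, due for schemes to Nagata \cite{Na}, which writes $f$ as an open immersion $j$ followed by a proper map $\bar f$. Following Deligne \cite[Appendix]{Ha}, one then sets $f^!=j^{-1}\bar f^\times$, where $\bar f^\times$ is the right adjoint of $\RR\bar f_*$. Here we solve the compactification problem for locally dualizable finite spaces and deduce the corresponding theory of $f^!$.

A finite space is \emph{dualizable} if it has a canonical complex. It is locally dualizable exactly when each open interval $(x,y)$ is pure and has the integral cohomology of a sphere of its own dimension. A locally dualizable space with a minimum and a maximum is called a \emph{Gorenstein* poset}.

\begin{defn*}
A \emph{compactification} of a continuous map $f\colon X\to Y$ between locally dualizable spaces is a factorization $X\overset j\to\ov X\overset{\bar f}\to Y$ in which $\ov X$ is locally dualizable, $j$ is a dense open immersion and $\bar f$ is proper. The space $X$ is \emph{compactifiable} if $X\to\{*\}$ has a compactification.
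\end{defn*}

Some condition on $\ov X$ is needed, since otherwise there are trivial solutions with $j^{-1}\bar f^\times=0$ (Example \ref{degenerate}).

Let $\Gc$ be the category of Gorenstein* posets, where a morphism $P\to Q$ is an isomorphism of $P$ onto a closed interval of $Q$. Let $\GG$ be its classifying space. The closed intervals of a locally dualizable space $X$ form a poset homotopy equivalent to $X$, and each of them is an object of $\Gc$. This defines a homotopy class $\kappa_X\in[X,\GG]$. Our main result is the following (Theorem \ref{main}).

\begin{thm*}
A continuous map $f\colon X\to Y$ between locally dualizable spaces has a compactification if and only if $\kappa_X=f^*\kappa_Y$.
\end{thm*}

Thus compactifiability depends only on the homotopy class of $f$. It holds whenever $X$ is local or irreducible. It also holds for \emph{every} order-preserving map between locally closed subsets of face posets of finite regular CW complexes. In the absolute case we obtain (Theorem \ref{absolute}):

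\begin{thm*}
For a locally dualizable space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is compactifiable.
\item $\kappa_X=0$.
\item $X$ is a locally closed subset of a Gorenstein* poset.
\item $X$ is a closed subset of a Gorenstein space (Definition \ref{gor}).
\item $X^\op$ is compactifiable.
\end{enumerate}
If $X$ is local, it is a closed subset of a Gorenstein* poset.
\end{thm*}

The last assertion is the analogue of Sharp's conjecture, proved by Kawasaki \cite{Kaw}, that a noetherian ring with a dualizing complex is a quotient of a Gorenstein ring. For finite spaces the global form of that statement fails, and so does Nagata's theorem, even if one imposes any fixed degree of connectivity (Corollary \ref{failure}).

\begin{thm*}
For every $k$ there is a $k$-connected dualizable finite space which is not compactifiable.
\end{thm*}

These examples are detected by Steenrod operations. They show that $\GG$ has infinitely many non-zero homotopy groups. We also prove that every map from a finite complex to $\GG$ occurs as some $\kappa_X$. We do not determine the homotopy type of $\GG$.

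We now return to $f^!$. Different compactifications can give different functors, because a point is open in every projective space. We show that this ambiguity is just the choice of a canonical complex (Theorem \ref{six}). Every continuous map between spaces with chosen canonical complexes has adjoint functors $f_!$ and $f^!$, which are compatible with composition and satisfy the projection formula, local duality and base change to fibres. They are given by the classical formula $f^!=\DD f^{-1}\DD$, as for schemes \cite{Ha}; compare \cite{Cu} for duality of cellular sheaves. The new point is that they come from a compactification, up to a shift, precisely when $\kappa_X=f^*\kappa_Y$.

Besides \cite{ST,S}, the closest earlier work is the following. The proper locally dualizable spaces are the posets for which Aoki \cite{Ao} shows that Verdier duality holds. Sarkar \cite{Sa} associates cell complexes and flow categories with certain posets whose intervals are shellable spheres. The class $\kappa_X$ is modelled on the framing obstruction of Cohen, Jones and Segal \cite{CJS} and on the combinatorial Gauss map of Levitt and Rourke \cite{LR}; a universal space of intervals appears in \cite{GKT}. Our subdivisions are a variant of those of Ehrenborg and Karu \cite{EK}, and Proposition \ref{necessary} has an Eulerian counterpart in Stapledon's work on mapping cylinders \cite{St}.

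The paper is organized as follows. Section \ref{prelim} recalls what we need from \cite{ST,S} and translates it into chain complexes. Section \ref{class} introduces $\kappa_X$ and proves that the criterion is necessary. Section \ref{triang} turns a null-homotopy of $\kappa_Z$ into a triangulation of $Z$, in which each point is replaced by an acyclic homology manifold. Section \ref{compact} adds a boundary to this triangulation, proves the main theorem and treats $f^!$. Section \ref{examples} contains the examples.

\section{Preliminaries and notations}\label{prelim}

\noindent{\S\bf\ Finite spaces.} We use the notation of \cite{S}. A space is a finite poset, and its open subsets are the upper sets. Continuous means order-preserving, and locally closed means convex. We write
\[U_x=\{y\geq x\},\quad C_x=\{y\leq x\},\quad U_x^*=U_x-\{x\},\quad \partial C_x=C_x-\{x\},\]
and $\wh x$ for the point $x$ seen in $X^\op$. A space is \emph{local} if it has a minimum and \emph{irreducible} if it has a maximum. The space $\Aone$ is $\{0<1\}$, and $\Pone$ has two closed points below one generic point. The poset of non-empty chains of $X$ is $\beta X$.

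Homotopical statements about a poset or a category refer to its realization $|X|$. A space is \emph{acyclic} if it has the integral cohomology of a point. Maps $f\leq g$ are homotopic. By Quillen's Theorem A \cite{Qu}, $f$ is a homotopy equivalence if every $f^{-1}(C_y)$ is contractible.

Let $\Int X$ be the poset of intervals $[a,b]$, $a\leq b$, ordered by inclusion. It is an open subset of $X^\op\times X$. The inclusions $[a,b]\subseteq[a,x]\supseteq[x,x]$ contract $\Int C_x$. Hence
\[\Int X\to X,\qquad [a,b]\mapsto b,\]
is a homotopy equivalence.

\medskip
\noindent{\S\bf\ Canonical complexes and proper maps.} A complex $\Omega\in\mathrm{D^b_c}(X)$ is \emph{canonical} if $\DD=\RR\HHom(-,\Omega)$ satisfies $F\overset\sim\to\DD\DD F$ for all $F\in\mathrm{D_c}(X)$. This is a local condition. We shall use the following results.

\begin{enumerate}
\item[(F1)] $X$ is locally dualizable if and only if every open interval is pure and a cohomological sphere, the empty set being a sphere of dimension $-1$ \cite[Cor.~4.17]{ST}. This property passes to products, opposite spaces and locally closed subsets \cite[\S1]{S}.
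\item[(F2)] Biduality need only be checked on the sheaves $\ZZ_{\{x\}}$. If $\Omega$ is canonical, then $\DD\ZZ_{C_x}$ is a shift of $\ZZ_{\{x\}}$. On a connected space, two canonical complexes differ by a shift and an invertible sheaf \cite[Prop.~4.4, Thms.~4.5, 4.8, 4.18]{ST}.
\item[(F3)] A map $f\colon X\to Y$ is \emph{c-proper} if all the maps $C_x\to C_{f(x)}$ have acyclic fibres. In that case $\RR f_*$ commutes with base change, $f^\times$ is local on $Y$, and
$\RR f_*\RR\HHom(F,f^\times G)\overset\sim\to\RR\HHom(\RR f_*F,G)$ \cite[Thm.~1.29]{S}.
\item[(F4)] A map of locally dualizable spaces is proper if and only if it is c-proper and, over each $U_y$, the functor $f^\times$ takes canonical complexes to canonical complexes \cite[Prop.~3.13]{S}. Properness is local on the target, holds for closed immersions, and is preserved by composition and by product with a space \cite[\S3]{S}.
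\item[(F5)] A locally dualizable space is proper if and only if every $\partial C_x$ is pure and a cohomological sphere \cite[Thm.~3.17]{S}. Equivalently, it stays locally dualizable when a new minimum is adjoined.
\end{enumerate}

Density in the definition of a compactification is harmless, since $\ov X$ can be replaced by the closure of $X$.

\medskip
\noindent{\S\bf\ Cellular complexes.} We compute with chain complexes filtered by a poset, in the manner of Ranicki and Weiss \cite{RW}.

\begin{defn}
An \emph{$X$-complex} is a bounded chain complex $K$ of finitely generated free abelian groups, with a decomposition of graded groups $K=\bigoplus_{x\in X}K_x$ such that $\partial K_x\subseteq\bigoplus_{y\leq x}K_y$. For locally closed $V\subseteq X$, let $K(V)$ be the subquotient complex $\bigoplus_{x\in V}K_x$. We call $K$ \emph{cellular} if
\begin{enumerate}
\item each $K(x):=K(\{x\})$ is quasi-isomorphic to a shift of $\ZZ$;
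\item $K([x,y])$ is acyclic whenever $x<y$.
\end{enumerate}
\end{defn}

The cellular chain complex of a regular CW complex is an example. Cellularity is preserved by restriction to locally closed subsets, by tensor products (on $X\times Y$), and by passing to the dual complex $K^\vee$ (on $X^\op$). A continuous map $f\colon X\to Y$ gives a $Y$-complex $f_*K$ with $(f_*K)(V)=K(f^{-1}V)$.

If $V'$ is closed in $V$, the sequence $0\to K(V')\to K(V)\to K(V-V')\to0$ is exact. This has two consequences that we use repeatedly. First, $K(V)$ is acyclic if $K$ is acyclic on all the fibres of some continuous map defined on $V$. Second, if $K(C_x)$ is acyclic for every $x$, then by induction so is every $K(x)$.

The rule $U\mapsto K(U)$ is a complex of sheaves $\Omega_K$, whose terms are sums of sheaves $\ZZ_{C_x}$. These sheaves are flasque and satisfy $\RR\Hom(F,\ZZ_{C_x})=\RR\Hom_\ZZ(F_x,\ZZ)$. Therefore
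\begin{equation}\label{formulas}
\RR f_*\Omega_K=\Omega_{f_*K},\qquad \RR\Gamma\bigl(U,\RR\HHom(\ZZ_V,\Omega_K)\bigr)=K(U\cap V).
\end{equation}

\begin{lem}\label{cellular}
Every object of $\mathrm{D^b_c}(X)$ is isomorphic to some $\Omega_K$. The complex $\Omega_K$ is canonical if and only if $K$ is cellular.
\end{lem}

\begin{proof}
Represent the object by a bounded complex $F$ with finitely generated free stalks. Its standard resolution, with terms $\bigoplus_{x_0<\dots<x_i}F_{x_i}\otimes\ZZ_{C_{x_0}}$, has the required form.

By \eqref{formulas}, $\DD\ZZ_{\{y\}}=K(y)\otimes\ZZ_{C_y}$, and the stalk of $\DD\ZZ_{C_y}$ at $x\leq y$ is $K([x,y])$. So canonical implies cellular, by (F2). If $K$ is cellular, the same formulas give $\DD\DD\ZZ_{\{y\}}\simeq\ZZ_{\{y\}}$, and the biduality map is multiplication by an integer. Its image under $\DD$ is a split epimorphism, so the integer is $\pm1$.
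\end{proof}

\begin{lem}\label{support}
If $\RR f_*\ZZ_{\{x\}}$ has zero stalks outside $f(x)$ for every $x$, then $f$ is c-proper.
\end{lem}

\begin{proof}
Consider the map $\RR\Gamma(f^{-1}U_y,F)\to\RR\Gamma(f^{-1}(y),F)$ for $F=\ZZ_{\{x\}}$. If $f(x)\neq y$, both sides vanish. If $f(x)=y$, it is an isomorphism because $F$ is supported on the closed subset $f^{-1}(y)$ of $f^{-1}U_y$. By d\'evissage it is an isomorphism for $F=\ZZ_{C_x}$. When $y\leq f(x)$, the space $C_x\cap f^{-1}U_y$ has a maximum, so $C_x\cap f^{-1}(y)$ is acyclic.
\end{proof}

\begin{prop}\label{trace}
Let $f\colon X\to Y$ be a map of locally dualizable spaces and $L$ a cellular complex on $Y$. Then $f$ is proper if and only if there are a cellular complex $K$ on $X$ and a chain map $t\colon K\to L$, with $t(K_x)\subseteq L(C_{f(x)})$, which induces quasi-isomorphisms
\begin{equation}\label{traceeq}
K(C_x\cap f^{-1}U_y)\longrightarrow L([y,f(x)])\qquad\text{for all $x$ and all } y\leq f(x).
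\end{equation}
\end{prop}

\begin{proof}
Any chain map $t$ with $t(K_x)\subseteq L(C_{f(x)})$ gives by adjunction a morphism $\theta\colon\Omega_K\to f^\times\Omega_L$. Every $\theta$ arises in this way, because there are no higher extensions between the sheaves $\ZZ_{C_y}$. Since $\RR f_*\ZZ_{C_x}=\ZZ_{C_{f(x)}}$, the maps \eqref{traceeq} are the stalks of the composite
\[\RR f_*\RR\HHom(\ZZ_{C_x},\Omega_K)\overset\theta\to\RR f_*\RR\HHom(\ZZ_{C_x},f^\times\Omega_L)\to\RR\HHom(\ZZ_{C_{f(x)}},\Omega_L).\]
If $f$ is proper, then $f^\times\Omega_L$ is canonical, so we can choose $K$ cellular and $\theta$ invertible. The second arrow is invertible by (F3).

Conversely, suppose that the composite is invertible for every $x$. Its two ends are shifts of $\RR f_*\ZZ_{\{x\}}$ and $\ZZ_{\{f(x)\}}$, so $f$ is c-proper by Lemma \ref{support}. Hence both arrows are invertible, and so is $\RR\Hom(\ZZ_{C_x},\theta)$. The sheaves $\ZZ_{C_x}$ generate $\mathrm D(X)$ \cite[\S2]{ST}, so $\theta$ is invertible. Now apply (F3) and (F4).
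\end{proof}

\noindent{\S\bf\ Gorenstein spaces and subdivisions.}

\begin{defn}\label{gor}
A space is \emph{Gorenstein} if it is locally dualizable and every $U_x^*$ is pure and a cohomological sphere.
\end{defn}

This is a local condition. It says that $X^\op$ is locally dualizable and proper, so it is stable under products. On a Gorenstein space the constant sheaf $\ZZ$ is canonical: adjoin a maximum and apply \cite[Prop.~1.23]{S}.

\begin{lem}\label{PD}
Let $K$ be a cellular complex on an acyclic Gorenstein space $X$. Then $K(X)$ is quasi-isomorphic to a shift of $\ZZ$, and $K(X-U)$ is acyclic for every acyclic open subset $U$.
\end{lem}

\begin{proof}
Invertible sheaves on $X$ are trivial, since $H^1(X,\ZZ/2)=0$. So $\Omega_K\simeq\ZZ[d]$ by (F2), and $K(X)\to K(U)$ is a shift of $\RR\Gamma(X,\ZZ)\to\RR\Gamma(U,\ZZ)$.
\end{proof}

\begin{defn}
A continuous map $p\colon E\to X$ is a \emph{subdivision} if every fibre $E_x$ is Gorenstein and acyclic, and $U_e\cap E_x$ is acyclic whenever $p(e)\leq x$.

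An open subset $E\subseteq\ov E$ is \emph{collared} if $U_b\cap E$ has a minimum $r(b)$ for every $b\in\ov E$. Then $E$ is dense, and $r\colon\ov E\to E$ is a continuous retraction with $r\geq\mathrm{id}$.
\end{defn}

If $p$ is a subdivision, the inclusion $i\colon E_x\to p^{-1}C_x$ satisfies $\RR i_*\ZZ=\ZZ$. Hence $p^{-1}C_x$ is acyclic.

The next proposition allows us to contract the fibres of a subdivision while keeping a boundary.

\begin{prop}\label{merge}
Let $E\subseteq\ov E$ be collared, with complement $B$, and let $p\colon E\to X$ be a subdivision. Order $\ov X=B\sqcup X$ by the orders of $B$ and $X$ together with
\[b<x\iff p(r(b))\leq x.\]
Let $q\colon\ov E\to\ov X$ be the identity on $B$ and $p$ on $E$. Then $q$ is continuous and $X$ is collared in $\ov X$. If $K$ is cellular on $\ov E$, then $q_*K$ is cellular on $\ov X$.
\end{prop}

\begin{proof}
Only the last assertion needs proof. It is clear for points and intervals of $B$, and it holds for points of $X$ by Lemma \ref{PD}.

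Let $x<x'$ in $X$. Choose $e\in E_x$ and put $V=U_e\cap p^{-1}C_{x'}$, an open subset of $p^{-1}[x,x']$. Its complement has fibres $E_z-U_e$, for $z\in[x,x']$, and $K$ is acyclic on these by Lemma \ref{PD}. It remains to see that $K(V)$ is acyclic. Apply \eqref{formulas} to the cellular complex $K^\vee$ on $E^\op$. It shows that $K(V)^\vee$ is a shift of the stalk of $\RR p^\op_*\ZZ_{\{\wh e\}}$ at $\wh{x'}$. By the definition of a subdivision $p^\op$ is c-proper, so this stalk vanishes by base change.

Now let $b<x$ with $b\in B$. The set $V=U_b\cap(pr)^{-1}C_x$ is open in $q^{-1}[b,x]$. Its complement has fibres $E_z-U_{r(b)}$, for $pr(b)\leq z\leq x$, and $K$ is again acyclic on these. For each $e\geq r(b)$, the complex $K$ is acyclic on $[b,e]=U_b\cap r^{-1}(C_e\cap E)$. By induction it is acyclic on each $U_b\cap r^{-1}(e)$. These sets include all the non-empty fibres of $r|_V$, so $K(V)$ is acyclic.
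\end{proof}

\section{The obstruction class}\label{class}

Recall the essentially small category $\Gc$ of the introduction and its classifying space $\GG$. The one-point poset is an object of $\Gc$ and maps to every object. The product of posets is a symmetric monoidal structure on $\Gc$. So $\GG$ is a connected, homotopy associative and homotopy commutative H-space, and $[X,\GG]$ is an abelian group. A connected H-space is simple, so obstruction theory gives $[X,\GG]=0$ for acyclic $X$.

\begin{defn}
For $X$ locally dualizable, $\kappa_X\in[X,\GG]=[\Int X,\GG]$ is the class of the functor $\Int X\to\Gc$ which sends each interval to itself.
\end{defn}

It follows from the definition that $\kappa_V=\kappa_X|_V$ for locally closed $V\subseteq X$, and that
\[\kappa_{X\times Y}=\mathrm{pr}_X^*\kappa_X+\mathrm{pr}_Y^*\kappa_Y.\]

\begin{prop}\label{necessary}
If $f\colon X\to Y$ has a compactification, then $\kappa_X=f^*\kappa_Y$.
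\end{prop}

\begin{proof}
We may assume that $f$ is proper. Let $M=Y\sqcup X$ be the mapping cylinder, in which $y<x$ if and only if $y\leq f(x)$.

We claim that $M$ is locally dualizable. It is covered by the open subsets $U_y\sqcup f^{-1}U_y$, so we may assume that $Y$ has a cellular complex $L$. Take $t\colon K\to L$ as in Proposition \ref{trace}. The cone of $t$ is an $M$-complex. On an interval $[y,x]$ it is the cone of \eqref{traceeq}, which is acyclic. Hence it is cellular, and the claim follows.

The inclusions $i_X,i_Y$ into $M$ are locally closed, and $i_Yf\leq i_X$. Thus $\kappa_X=i_X^*\kappa_M=f^*i_Y^*\kappa_M=f^*\kappa_Y$.
\end{proof}

\begin{lem}\label{int}
If $Y$ is locally dualizable, then $\Int Y$ is locally dualizable and proper. In particular $\kappa_{\Int Y}=0$.
\end{lem}

\begin{proof}
It is locally dualizable because it is open in $Y^\op\times Y$. For $a<b$, the space $\partial C_{[a,b]}$ is pure of dimension $\dim[a,b]-1$. It is the union of the contractible closed subsets $\Int[a,b)$ and $\Int(a,b]$, which meet in $\Int(a,b)$. So it has the cohomology of the suspension of $(a,b)$, and (F5) applies.
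\end{proof}

For $f\colon X\to Y$, consider the open subset
\[\Gamma_f=\{(\wh y,x):y\leq f(x)\}\subseteq Y^\op\times X.\]

\begin{cor}\label{graph}
If $\kappa_X=f^*\kappa_Y$, then $\kappa_{\Gamma_f}=0$.
\end{cor}

\begin{proof}
The product formula gives $\kappa_{Y^\op\times X}=(1\times f)^*\kappa_{Y^\op\times Y}$, and $1\times f$ maps $\Gamma_f$ into $\Int Y$.
\end{proof}

\section{Triangulations}\label{triang}

\begin{defn}
A \emph{$\Delta$-space} is a space $E$ with a functor $\ver$ from $E$ to finite sets and injections, such that for each $e$ the map
\[C_e\to\{\text{subsets of }\ver(e)\},\qquad e'\mapsto\text{image of }\ver(e'),\]
is an open immersion. An \emph{embedding} of $\Delta$-spaces is an open immersion together with a natural bijection between the sets of vertices.

A \emph{triangulation} of $Z$ is a subdivision $E\to Z$ in which $E$ is a $\Delta$-space and no $\ver(e)$ is empty.
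\end{defn}

Thus a $\Delta$-space is made of simplices, some of whose faces are missing. Its intervals are Boolean, so it is locally dualizable. Open subsets of $\Delta$-spaces are $\Delta$-spaces. So are products, with $\ver(e,e')=\ver(e)\sqcup\ver(e')$. This section proves the following.

\begin{thm}\label{triangulation}
Every locally dualizable space $Z$ with $\kappa_Z=0$ has a triangulation.
\end{thm}

\noindent{\S\bf\ Local models.} Let $Z$ be locally dualizable. For $a\in Z$, let $T(a,-)$ be the poset of chains $a=z_0<\dots<z_k$, ordered by inclusion. It is a $\Delta$-space, the vertices of a chain being $z_1,\dots,z_k$. It maps to $Z$ by the last element, and we write $T(a,b)$ for the fibre over $b\geq a$.

The fibre $T(a,b)$ is a local $\Delta$-space. It is Gorenstein, because for a chain $c$ the space $U_c^*$ is the face poset of the join of the order complexes of the intervals $(z_{i-1},z_i)$. Concatenation gives associative embeddings over $Z$,
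\[T(a,b)\times T(b,-)\longrightarrow T(a,-).\]

Let $\Mc$ be the category of local Gorenstein $\Delta$-spaces and embeddings. It is symmetric monoidal under the product, and we replace it by an equivalent small strict monoidal category. Let $\vv$ be a point with one vertex.

Each $M\in\Mc$ is pure, so all its maximal points have the same number $n$ of vertices. An embedding $\vv^n\to M$ is a maximal point with an ordering of its vertices. Hence $\Mc$ has one connected component $\Mc_n$ for each $n\geq0$, which we base at $\vv^n$. Put
\[\Mc_\infty=\operatorname{colim}\bigl(\Mc\xrightarrow{\vv\times-}\Mc\xrightarrow{\vv\times-}\cdots\bigr).\]
This is the telescope used in group completion \cite{MS}. As usual, the point to check is that even permutations act trivially.

\begin{lem}\label{stable}
For every $T\in\Mc$, the functor $-\times T\colon\Mc_\infty\to\Mc_\infty$ is a homotopy equivalence.
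\end{lem}

\begin{proof}
We first show that an even permutation of the vertices of $\vv^n$ is trivial in $\pi_1(\Mc_n,\vv^n)$. Two embeddings $\alpha,\alpha'\colon\vv^n\to M$ define a loop $\ell(\alpha,\alpha')$. It is unchanged by composition with an embedding $M\to M'$, and $\ell(\alpha,\alpha')\ell(\alpha',\alpha'')=\ell(\alpha,\alpha'')$.

Take for $M$ the faces, including the empty one, of the boundary of a simplicial $n$-polytope. Suppose that two ordered facets differ only in their $i$-th vertex. The star of their common ridge, with these two embeddings, depends only on $i$ up to isomorphism. So their loop $s_i$ depends only on $i$, and $s_i^2=1$ by symmetry.

Let $i\neq j$. Going round a face of codimension two in the boundary of the cross-polytope gives $(s_is_j)^2=1$, so $s_i$ and $s_j$ commute. In the boundary of the simplex, changing successively the $i$-th, $j$-th and $i$-th vertex returns to the same facet with those two vertices exchanged. Hence the transposition $(i\,j)$ has class $s_is_js_i=s_j$. By symmetry it also has class $s_i$. All transpositions therefore have the same class, of order at most two, and even permutations are trivial.

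The functors $-\times\vv^2$ and $\vv^2\times-$ from $\Mc_n$ to $\Mc_{n+2}$ are isomorphic through the symmetry, which at the base point is an even permutation. They therefore induce the same maps on homotopy groups. It follows that $-\times\vv^2$ acts on $\pi_0\Mc_\infty=\ZZ$ by a translation, and on the higher homotopy groups by the transition maps of the colimit. So $-\times\vv^2$ is a homotopy equivalence of $\Mc_\infty$, and hence so is $-\times\vv$. Finally, an embedding $\vv^n\to T$ gives a homotopy from $-\times\vv^n$ to $-\times T$.
\end{proof}

Define a category $\Dc(Z)$ as follows. Its objects are the pairs $(z,M)$ with $z\in Z$ and $M\in\Mc$. A morphism $(z,M)\to(z',M')$ exists only if $z\leq z'$, and is then an embedding
\[M'\longrightarrow M\times T(z,z').\]
Composition is by concatenation of chains. The rule $(z,M)\mapsto M\times T(z,-)$ is a contravariant functor from $\Dc(Z)$ to $\Delta$-spaces and embeddings over $Z$. Let $\Dc_\infty(Z)$ be the colimit of $\Dc(Z)$ under $(z,M)\mapsto(z,\vv\times M)$. Both categories are functorial for locally closed immersions, and $\Dc_\infty(\{z\})=\Mc_\infty^\op$.

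\begin{lem}\label{localsystem}
The functor $P\mapsto\Dc_\infty(P)$ takes every morphism of $\Gc$ to a homotopy equivalence.
\end{lem}

\begin{proof}
Let $g$ be the maximum of $P$. The inclusion $\Dc(\{g\})\to\Dc(P)$ has the left adjoint $(z,M)\mapsto(g,M\times T(z,g))$. This adjoint commutes with $\vv\times-$, so it gives a homotopy equivalence $\Dc_\infty(P)\to\Mc_\infty^\op$. Its restriction to $\Dc_\infty(\{z\})$ is $-\times T(z,g)$. By Lemma \ref{stable}, $\Dc_\infty(\{z\})\to\Dc_\infty(P)$ is a homotopy equivalence for every $z\in P$. For a morphism $P'\to P$, apply this to a point of $P'$ and to its image.
\end{proof}

\begin{lem}\label{section}
If $\kappa_Z=0$, there are a poset $A$ of non-empty faces of a finite simplicial complex, a continuous map $\mu\colon A\to Z$ with every $\mu^{-1}C_z$ contractible, and a functor $A\to\Dc(Z)$, $a\mapsto(\lambda(a),M_a)$, with $\lambda\leq\mu$.
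\end{lem}

\begin{proof}
We identify categories with their nerves and use Kan's fibrant replacement $\Ex^\infty$ \cite{Kan}. Put $F(P)=\Ex^\infty\Dc_\infty(P)$. By Lemma \ref{localsystem}, $F$ inverts all morphisms, so as a functor to the $\infty$-category of spaces it factors through $\GG$. Since $\kappa_Z=0$, its restriction to $\Int Z$ is equivalent to a constant functor with non-empty value. The homotopy limit of this restriction is therefore non-empty.

This homotopy limit is computed by the Bousfield--Kan formula (\cite[Ch.~XI]{BK}, \cite[Thm.~4.2.4.1]{Lu}). A vertex of it is a compatible family of simplicial maps $\Int I\to F(I)$, one for each closed interval $I$ of $Z$. These maps glue to
\[\Int Z\longrightarrow\Ex^\infty\Dc_\infty(Z).\]
The source is finite, so this factors through $\Ex^k\Dc(Z)$ for some $k\geq1$ and some stage of the colimit. By adjunction we obtain a functor from $A=\beta^k\Int Z$ to $\Dc(Z)$, such that $\lambda(a)\in I$ whenever $a\in\beta^k\Int I$.

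Taking the largest element of a chain $k$ times assigns to $a$ the least interval $I$ with $a\in\beta^k\Int I$. Let $\mu(a)$ be the maximum of that interval. Then $\mu$ is continuous, $\lambda\leq\mu$, and $\mu^{-1}C_z=\beta^k\Int C_z$ is contractible.
\end{proof}

\noindent{\S\bf\ Gluing the local models.}

\begin{proof}[Proof of Theorem \ref{triangulation}]
Take the data of Lemma \ref{section}. Let $E^a$ be the open part of $M_a\times T(\lambda(a),-)$ lying over $U_{\mu(a)}$. For $a\leq a'$ we have compatible embeddings $E^{a'}\to E^a$ over $Z$. The fibre of $E^a$ over $z$ is local if $\mu(a)\leq z$, and empty otherwise.

We glue these spaces along a manifold which thickens $A$. Embed $A$ as a closed subset of the face poset $\Sigma$ of the boundary of a large simplex, and put
\[W=\{w\in\beta\Sigma:\min w\in A\}.\]
This is open in the triangulated sphere $\beta\Sigma$. Hence it is a Gorenstein $\Delta$-space, with $\ver(w)=w\neq\emptyset$. For $w\subseteq w'$ we have $\min w'\leq\min w$, and so an embedding $E^{\min w}\to E^{\min w'}$. Define
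\[E=\{(w,e):w\in W,\ e\in E^{\min w}\},\]
where $(w,e)\leq(w',e')$ if $w\subseteq w'$ and the image of $e$ is $\leq e'$. The maps $E^a\to Z$ give a continuous map $\pi\colon E\to Z$.

Since the transition maps are open immersions, $U_{(w,e)}=U_w\times U_e$, and $C_{(w,e)}$ is identified with an open subset of $C_w\times C_e$. Thus $E$ is a $\Delta$-space with $\ver(w,e)=w\sqcup\ver(e)\neq\emptyset$.

Write $e=(m,c)$, with $m\in M_a$ and $c\in T(\lambda(a),z')$. For $z\geq z'$ we have
\[U_{(w,e)}\cap E_z=U_w\times U_m\times U_c\times T(z',z),\]
where $U_c$ is taken in $T(\lambda(a),z')$. This space is local, hence acyclic, and it is Gorenstein. The case $z=z'$ shows that the fibres of $\pi$ are Gorenstein.

It remains to prove that $E_z$ is acyclic. It projects onto $W_z=\{w\in W:\mu(\min w)\leq z\}$. The preimage of $C_w\cap W_z$ retracts, by the transition maps, onto the fibre over $w$. This retraction is $\geq\mathrm{id}$ and the fibre is local. So $E_z\simeq W_z$ by Theorem A. Finally, $\mu^{-1}C_z$ is closed in $\Sigma$, so $W_z$ consists of the chains that meet it. The map $w\mapsto w\cap\mu^{-1}C_z$ deforms $W_z$ onto the contractible space $\beta(\mu^{-1}C_z)$.
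\end{proof}

\section{Compactifiable maps and compactifiable spaces}\label{compact}

We first compactify a triangulated space by truncating its simplices along their missing faces.

\begin{prop}\label{truncate}
Suppose that $Z$ has a triangulation. Then $Z$ is a collared open subset of a space $\ov Z$ which carries a cellular complex $J$ and a chain map $\varepsilon\colon J\to\ZZ$, such that $\varepsilon\colon J(C_u)\to\ZZ$ is a quasi-isomorphism for every $u\in\ov Z$.
\end{prop}

\begin{proof}
Let $\pi\colon E\to Z$ be a triangulation. Call a non-empty subset of $\ver(e)$ \emph{missing} if it is not $\ver(e')$ for any $e'\leq e$. Non-empty subsets of missing sets are missing. For $e'\leq e$, a subset of $\ver(e')$ is missing for $e'$ if and only if it is missing for $e$.

Let $\ov E$ be the set of pairs $(e,c)$, where $c$ is a possibly empty chain of missing subsets of $\ver(e)$, with
\[(e',c')\leq(e,c)\iff e'\leq e\ \text{ and }\ c'\supseteq c.\]
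Then $E=\{(e,\emptyset)\}$ is collared in $\ov E$, with $r(e,c)=e$.

The closure of $(e,\emptyset)$ is the poset of non-empty faces of a convex polytope: the simplex on $\ver(e)$, with its missing faces truncated in order of increasing dimension. Indeed, consider the building set formed by $\ver(e)$, its singletons and the complements of the missing sets. Apart from $\ver(e)$ itself, a nested set consists of the singletons outside some $\ver(e')$, $e'\leq e$, and the complements of a chain of missing subsets of $\ver(e')$. Nested sets, under reverse inclusion, index the faces of the polytope \cite[Thm.~7.4]{Po}.

Hence $\ov E$ is the face poset of a regular CW complex. Let $K$ be its cellular chain complex and $\varepsilon$ the augmentation. Proposition \ref{merge} gives $q\colon\ov E\to\ov Z$ and the cellular complex $J=q_*K$.

Now $J(C_u)$ is the chain complex of the subcomplex $q^{-1}C_u$. If $u\notin Z$, this subcomplex is a closed cell. If $u\in Z$, it is $r^{-1}\pi^{-1}(C_u\cap Z)$, which $r$ deforms onto the acyclic space $\pi^{-1}(C_u\cap Z)$. In both cases $\varepsilon$ is a quasi-isomorphism.
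\end{proof}

\begin{thm}\label{main}
A continuous map $f\colon X\to Y$ between locally dualizable spaces has a compactification if and only if $\kappa_X=f^*\kappa_Y$. In that case it has one in which $X$ is collared.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{necessary}. Suppose that $\kappa_X=f^*\kappa_Y$, and put $Z=\Gamma_f$. By Corollary \ref{graph} and Theorem \ref{triangulation}, $Z$ has a triangulation. Take $\ov Z$, $J$ and $\varepsilon$ from Proposition \ref{truncate}, and write the retraction $\ov Z\to Z$ as
\[\rho(u)=(\wh{\eta(u)},\xi(u)).\]
Here $\xi\colon\ov Z\to X$ preserves the order, $\eta\colon\ov Z\to Y$ reverses it, and $\eta(u)\leq f(\xi(u))$.

\smallskip
\emph{Construction.} Consider the closed subset
\[\ov R=\{(y,u):y\leq\eta(u)\}\subseteq Y\times\ov Z.\]
Its open subset $R=\ov R\cap(Y\times Z)$ is collared, with retraction $1\times\rho$. A point of $R$ is a pair $([y,y'],x)$ with $y'\leq f(x)$, and this identifies $R$ with an open subset of $(\Int Y)^\op\times X$.

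The projection $p\colon R\to X$ is a subdivision. Indeed, $R_x=(\Int C_{f(x)})^\op$ is contractible, it is Gorenstein by Lemma \ref{int}, and $U_e\cap R_x$ is local for $p(e)\leq x$. Let $q\colon\ov R\to\ov X=B\sqcup X$ be as in Proposition \ref{merge}, where $B=\ov R-R$. Define
\[\bar f\colon\ov X\to Y,\qquad \bar f|_X=f,\qquad \bar f(y,u)=y\ \text{ for }(y,u)\in B.\]
This map is continuous, since $(y,u)<x$ implies $y\leq\eta(u)\leq f(\xi(u))\leq f(x)$.

\smallskip
\emph{Local dualizability.} For an open subset $U\subseteq Y$, the space $\bar f^{-1}U$ results from the same construction applied to $f^{-1}U\to U$ and to the closed subset $\eta^{-1}U$ of $\ov Z$. What remains to be proved is local on $Y$, so we may assume that $Y$ has a cellular complex $L$. Let $K$ be the restriction of $L\otimes J$ to $\ov R$. By Proposition \ref{merge}, $q_*K$ is cellular, so $\ov X$ is dualizable.

\smallskip
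\emph{Properness.} We apply Proposition \ref{trace} to $t=1\otimes\varepsilon\colon q_*K\to L$. This chain map has the required supports because $y\leq\bar fq(y,u)$ on $\ov R$. The closure of a point $(y,u)\in B$ is $C_y\times C_u$, so \eqref{traceeq} holds at such a point by the property of $\varepsilon$.

Now let $x\in X$ and $y_0\leq f(x)$. With $C_x$ the closure in $\ov X$, put
\[V'=q^{-1}(C_x\cap\bar f^{-1}U_{y_0}),\qquad V=\{(y,u)\in\ov R:y\geq y_0,\ \xi(u)\leq x\}.\]
Then $V$ is open in $V'$, and the map \eqref{traceeq} factors as
\[K(V')\longrightarrow K(V)\longrightarrow L([y_0,f(x)]).\]
The set $V'-V$ lies in $R$, over the points $x'\leq x$ with $f(x')\geq y_0$. Its fibre over $x'$ is the complement in $R_{x'}$ of the contractible open subset $(\Int[y_0,f(x')])^\op$. By Lemma \ref{PD}, the first arrow is a quasi-isomorphism.

Filter the second arrow by $y\in[y_0,f(x)]$. The fibre of $V$ over $y$ is $\{u:\rho(u)\leq(\wh y,x)\}$, which is the closure of $(\wh y,x)$ in $\ov Z$. So the graded pieces of the second arrow are the quasi-isomorphisms
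\[1\otimes\varepsilon\colon L(y)\otimes J(C_{(\wh y,x)})\longrightarrow L(y).\]
Hence $\bar f$ is proper.
\end{proof}

\begin{cor}\label{nagata}
For continuous maps $f\colon X\to Y$ and $g\colon Y\to Y'$ of locally dualizable spaces:
\begin{enumerate}
\item Compactifiability of $f$ depends only on the homotopy class of $|f|$.
\item If $g$ is compactifiable, then $f$ is compactifiable if and only if $gf$ is. In particular, every map between compactifiable spaces is compactifiable.
\item If $X$ is acyclic, for instance local or irreducible, then $f$ is compactifiable.\qed
\end{enumerate}
\end{cor}

\begin{thm}\label{absolute}
For a locally dualizable space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is compactifiable.
\item $\kappa_X=0$.
\item $X$ is a locally closed subset of a Gorenstein* poset.
\item $X$ is a closed subset of a Gorenstein space.
\item $X^\op$ is compactifiable.
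\end{enumerate}
If $X$ is local, it is a closed subset of a Gorenstein* poset.
\end{thm}

\begin{proof}
We begin with the last assertion. If $X$ is local, then $X^\op$ is irreducible, so it has a compactification. The compactification is irreducible by density. Adjoining a minimum to it gives, by (F5), a Gorenstein* poset $P$ in which $X^\op$ is open. Thus $X$ is closed in $P^\op$.

Theorem \ref{main} gives (1)$\Leftrightarrow$(2). A Gorenstein* poset is contractible, so (3)$\Rightarrow$(2). If $\ov X$ compactifies $X$, then $X$ is open in the local dualizable space obtained by adjoining a minimum to $\ov X$. By the first paragraph, (1)$\Rightarrow$(3). Condition (3) is unchanged on passing to $X^\op$, so (1)$\Leftrightarrow$(5). Finally, (4) says that $X^\op$ is open in a proper locally dualizable space, which is (5).
\end{proof}

\subsection{The functors $f_!$ and $f^!$.}

An \emph{oriented space} is a space $X$ with a chosen canonical complex $\Omega_X$. We write $\DD_X$ for the associated duality. An open subset is oriented by restricting $\Omega_X$, and a closed subset $i\colon C\to X$ by $i^\times\Omega_X$. Together these rules orient every locally closed subset.

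\begin{defn}
For any continuous map $f\colon X\to Y$ between oriented spaces, define functors between $\mathrm{D^b_c}(X)$ and $\mathrm{D^b_c}(Y)$ by
\[f_!=\DD_Y\circ\RR f_*\circ\DD_X,\qquad f^!=\DD_X\circ f^{-1}\circ\DD_Y.\]
\end{defn}

\begin{thm}\label{six}
Let $f\colon X\to Y$ be a continuous map between oriented spaces.
\begin{enumerate}
\item $f_!$ is left adjoint to $f^!$, both are compatible with composition, and $f^!\Omega_Y=\Omega_X$.
\item There are natural isomorphisms
\begin{align*}
f^!\RR\HHom(G,G')&=\RR\HHom(f^{-1}G,f^!G'),\\
f_!(F\Lotimes f^{-1}G)&=f_!F\Lotimes G,\\
\RR f_*\RR\HHom(F,f^!G)&=\RR\HHom(f_!F,G).
\end{align*}
\item If $V\subseteq Y$ is locally closed, for instance a point, and $f_V\colon f^{-1}V\to V$ is the restriction, then $(f_!F)|_V=f_{V!}(F|_{f^{-1}V})$.
\item $f_!\simeq\RR f_*$ if and only if $f$ is proper and $\Omega_X\simeq f^\times\Omega_Y$.
\item Every compactification of $f$ induces an orientation $j^{-1}\bar f^\times\Omega_Y$ of $X$. For that orientation, $f_!=\RR\bar f_*j_!$ and $f^!=j^{-1}\bar f^\times$. Hence the functors $j^{-1}\bar f^\times$ of two compactifications differ only by an invertible sheaf and a locally constant shift.
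\item If $\kappa_X=f^*\kappa_Y$, then for every sufficiently large $n$ some compactification induces $\Omega_X[n]$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from biduality and the corresponding properties of $f^{-1}$ and $\RR f_*$. The first formula of (2) follows from $\RR\HHom(G,G')=\DD(G\Lotimes\DD G')$, since $f^{-1}$ preserves tensor products. The other two follow from it by adjunction.

For an open immersion with the induced orientation, $j^!=j^{-1}$, so $j_!$ is extension by zero. If $f$ is proper and $\Omega_X=f^\times\Omega_Y$, then (F3) gives $\RR f_*\DD_X=\DD_Y\RR f_*$, that is, $f_!=\RR f_*$. With (1), (F2) and (F4), these two cases prove (5) and one implication of (4). They also show that $i_!$ is extension by zero for any locally closed immersion $i$. So (3) follows from the projection formula with $G=\ZZ_V$.

Suppose that $f_!\simeq\RR f_*$. By (3) and Lemma \ref{support}, $f$ is c-proper. The functor $f^\times$ preserves $\mathrm{D^b_c}$, because $(f^\times G)_x=\RR\Hom(\RR f_*\ZZ_{U_x},G)$. Uniqueness of adjoints then gives $f^\times\Omega_Y\simeq\Omega_X$, and $f$ is proper by (F4). This completes (4).

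For (6) we may assume that $X$ is connected. A collared compactification $\ov X$ induces $\Omega_X\otimes\Lc[m]$, for some invertible sheaf $\Lc$ and some $m$. Extend $\Lc$ to $\ov X$ by the retraction. Let $h\colon X'\to\ov X$ be the $\Pone$-bundle whose two closed points in the fibre over $u$ are the generators of $\Lc_u$. It is locally a product, hence proper, and its generic section $s$ is a dense open immersion.

Let $\Lc'$ be the locally constant sheaf freely generated by the two generators of $\Lc$. The decomposition of $X'$ into $s(\ov X)$ and its complement gives an exact triangle
\[\RR h_*s_!F\to F\to F\otimes\Lc'.\]
The second map is induced by the diagonal $\ZZ\to\Lc'$, whose cokernel is $\Lc$. Thus $\RR h_*s_!F=F\otimes\Lc[-1]$. Since $\Lc\otimes\Lc=\ZZ$, adjunction gives $s^{-1}h^\times G=G\otimes\Lc[1]$. So the compactification $X'$ induces $\Omega_X[m+1]$. Each further product with $\Pone$ increases the shift by one.
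\end{proof}

\section{Examples}\label{examples}

\begin{ex}
The face poset of a finite regular CW complex is locally dualizable and proper. By Corollary \ref{nagata}, every order-preserving map between locally closed subsets of such posets has a compactification. By Theorem \ref{absolute}, the face poset together with the empty cell is an order ideal of a Gorenstein* poset.
\end{ex}

\begin{ex}
The inclusion of the generic point in $\mathbb P^n_{\mathtt F_1}$, the face poset of the $n$-simplex, compactifies the identity of a point and gives $j^{-1}\bar f^\times\ZZ=\ZZ[n]$. So no functor attached to $f$ alone can agree with $j^{-1}\bar f^\times$ for all compactifications.
\end{ex}

\begin{ex}\label{degenerate}
Given any non-empty space $X$, form $\ov X$ by placing a copy of $\Pone$ below all of $X$. For every closed point $x_0$ and every $p>x_0$, the space $\partial C_p-\{x_0\}$ has a minimum. So $\ov X$ is proper, by \cite[Thm.~3.3]{S}. However, $\partial C_p$ is contractible for $p\in X$, so $\RR\Gamma(\ov X,\ZZ_{\{p\}})=0$. The global dualizing complex $D_{\ov X}$ therefore vanishes on $X$.
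\end{ex}

The next result shows that no part of $\GG$ is superfluous.

\begin{prop}
For every space $A$ and every $\alpha\in[A,\GG]$, there are a locally dualizable space $X$ and a homotopy equivalence $h\colon X\to A$ with $\kappa_X=h^*\alpha$.
\end{prop}

\begin{proof}
After replacing $A$ by some $\beta^kA$, we may assume that $A$ is locally dualizable and that $\alpha$ is given by a functor $a\mapsto P_a$. For $a\leq b$, regard $P_a$ as an interval $[0_a,1_a]$ of $P_b$. Put
\[X=\{([a,b],x):[a,b]\in\Int A,\ x\in P_b,\ x\leq1_a\},\]
with $([a,b],x)\leq([a',b'],x')$ if $[a,b]\subseteq[a',b']$ and $x\leq x'$ in $P_{b'}$.

For any $[a'',b'']$ between $[a,b]$ and $[a',b']$ we have $0_{b''}\leq x\leq x'\leq1_{a''}$. So the interval between these two points of $X$ is the product $I\times[x,x']$, where $I$ is the corresponding interval of $\Int A$. Thus $X$ is locally dualizable.

Let $h([a,b],x)=b$. The natural inclusions $I\times[x,x']\to I\times P_{b'}$, together with $\kappa_{\Int A}=0$, give $\kappa_X=h^*\alpha$. Finally, $h$ is a homotopy equivalence, because $h^{-1}C_c$ is contracted by
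\[([a,b],x)\leq([a,c],x)\geq([a,c],0_c)\geq([c,c],0_c).\qedhere\]
\end{proof}

\noindent{\S\it\ Dualizable spaces without compactification.}
\smallskip

Let $N$ be the face poset of a triangulation of a closed, connected, oriented smooth manifold of dimension $n\geq1$. Let
\[X_N=(N\times\Aone)\sqcup\{o,g\},\]
with the additional relations $o<(x,1)$ and $(x,0)<g$ for all $x\in N$. Then $|X_N|$ is homotopy equivalent to the suspension of $|N|$.

The space $X_N$ is dualizable. Indeed, $X_N-\{g\}$ is the face poset of the cone with base $N\times\{0\}$ and apex $o$. Add to its simplicial chain complex a generator at $g$ whose boundary is the fundamental cycle of the base. The resulting complex is cellular, because the fundamental cycle generates the local homology of $N$ at every simplex.

\begin{thm}\label{steenrod}
Suppose that, for some prime $\ell$, the top class in $H^n(N,\mathbb F_\ell)$ lies in the image of a Steenrod operation $\theta$ of positive degree. Then $X_N$ is not an open subset of any finite space $\ov X$ such that $D_{\ov X}|_{X_N}$ is canonical. In particular, $X_N$ is not compactifiable.
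\end{thm}

\begin{proof}
Suppose that $\ov X$ exists. Let $K$ be the simplicial chain complex of $|\ov X|$, with $K_x$ spanned by the chains whose maximum is $x$. For a sheaf $F$ with free stalks, $\Hom(F,\Omega_K)$ is the dual of the standard complex computing $\RR\Gamma(\ov X,F)$. So $\Omega_K=D_{\ov X}$, and the restriction of $K$ to $X_N$ is cellular.

The degree of the homology of $K(x)$ rises by one along each covering relation of $X_N$. If it is $d$ at $o$, then it is $d+\dim x$ at $(x,0)$ and $d+n+1$ at $g$.

For a locally closed $V\subseteq X_N$, let $\langle V\rangle$ be the one-point compactification of the union of the open simplices of $|\ov X|$ with maximum in $V$. This is a CW complex with reduced chain complex $K(V)$. A closed subset $V'\subseteq V$ gives a cofibre sequence $\langle V'\rangle\to\langle V\rangle\to\langle V-V'\rangle$. Below, all cohomology has coefficients in $\mathbb F_\ell$.

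We first compute the cohomology of $\langle N\times\{1\}\rangle=\langle U_o^*\rangle$. The chains that avoid $o$ span a sub-$U_o$-complex $K'$ of $K|_{U_o}$, with $K'(o)=0$. For $x>o$, the quotient $K([o,x])/K'([o,x])$ is a shift of the tensor product of $K(o)$ with the augmented chain complex of the contractible space $(o,x]$. So this quotient is acyclic, and hence so is $K'([o,x])$. By induction every $K'(x)$ is acyclic, and therefore so is $K'(U_o^*)$. Collapsing the chains that avoid $o$ thus gives a cohomology equivalence
\[\langle N\times\{1\}\rangle\longrightarrow\langle o\rangle\wedge S^1\wedge|N|_+.\]
Here $\langle o\rangle$ has the cohomology of $S^d$.

Next, $K(N\times\Aone)$ is acyclic, since the fibres of the projection to $N$ are intervals with two elements. Hence
\[\widetilde H^i\langle N\times\{0\}\rangle\simeq\widetilde H^{i+1}\langle N\times\{1\}\rangle\simeq H^{i-d}(N).\]
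By stability and the Cartan formula, these isomorphisms commute with $\theta$ up to sign. So $\theta$ maps onto $\widetilde H^{d+n}\langle N\times\{0\}\rangle$.

Finally, consider the connecting map
\[\delta\colon\widetilde H^i\langle N\times\{0\}\rangle\longrightarrow\widetilde H^{i+1}\langle g\rangle.\]
It commutes with $\theta$ up to sign, and its target is concentrated in one degree. So $\delta$ vanishes on the image of $\theta$, and therefore vanishes for $i=d+n$. But for an $n$-simplex $x$ of $N$, the composite
\[\widetilde H^{d+n}\langle(x,0)\rangle\longrightarrow\widetilde H^{d+n}\langle N\times\{0\}\rangle\overset\delta\longrightarrow\widetilde H^{d+n+1}\langle g\rangle\]
is the connecting map of the two-element interval $[(x,0),g]$. By cellularity it is an isomorphism of non-zero groups. This is a contradiction.
\end{proof}

\begin{cor}\label{failure}
There is a dualizable space of dimension $5$ which is neither compactifiable nor a closed subset of a Gorenstein space. For every $k$ there is a $k$-connected dualizable space with the same two properties. Consequently, $\GG$ has infinitely many non-zero homotopy groups.
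\end{cor}

\begin{proof}
The two properties are equivalent by Theorem \ref{absolute}. For the first assertion, take $|N|=\mathbb{CP}^2$ and $\theta=Sq^2$.

For the second, let $\ell$ be an odd prime and put $m=\ell-1$. By Bott's theorem there is a complex vector bundle $\xi$ of rank $m$ on $S^{2m}$ such that $c_m(\xi)$ is $(m-1)!$ times a generator. Its mod $\ell$ Thom class $u$ satisfies
\[P^1u=\pm\, m\,c_m(\xi)\,u\neq0,\]
because $P^1$ multiplies $u$ by the sum of the $m$-th powers of the Chern roots. Let $|N|$ be the sphere bundle of $\xi\oplus\RR$. Collapsing the section at infinity maps it to the Thom space by an isomorphism on top cohomology, so Theorem \ref{steenrod} applies. The manifold is $(2m-1)$-connected, so $X_N$ is $2m$-connected. Since $\kappa_{X_N}\neq0$, some $\pi_i\GG$ with $i>2m$ is non-zero. As $\ell$ is arbitrary, this proves both remaining assertions.
\end{proof}

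\end{document}
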